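\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bra}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}

\title{Noisy Gradient Flow from Rejected Moves:\\
A Short Proof of the pCN Diffusion Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The preconditioned Crank--Nicolson (pCN) algorithm samples a measure on a
Hilbert space that has a density with respect to a Gaussian. Pillai, Stuart
and Thi\'ery proved that, from any starting point and as the step size
$\delta$ tends to zero, its path converges weakly to a noisy gradient flow.
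We give a short, self-contained proof of their theorem. When the proposals
are built from the Brownian motion that drives the limit, only the rejected
increments need analysis, and their sum obeys a law of large numbers. The
proof consists of a one-step estimate on a ball, Doob's inequality and an
induction. It needs no invariance principle, no covariance estimate and no
moment bound for the chain or the limit. The same argument gives a pathwise
error of order $\delta^{1/4}$ in probability. It also applies to locally
Lipschitz gradients, including the double-well example that the original
paper treats only numerically.
\end{abstract}

\section{Introduction}
\label{sec:1}

Let $C$ be a positive, self-adjoint, trace-class operator on a Hilbert space
$\h$, and consider the functional
\[
J(x)=\tfrac12\|C^{-1/2}x\|^2+\Psi(x).
\]
Its Gibbs measure $\pi^\tau$ at temperature $\tau>0$ has density proportional
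to $\exp(-\Psi/\tau)$ with respect to the Gaussian $\mathrm N(0,\tau C)$. The
pCN algorithm \cite{BRSV,CRSW} samples $\pi^\tau$ by proposing the move
\begin{equation}\label{eq:prop}
y=(1-2\delta)^{1/2}x+\sqrt{2\tau\delta}\,\xi,\qquad \xi\sim\mathrm N(0,C),
\end{equation}
and applying a Metropolis test to $\Psi(y)-\Psi(x)$. It never evaluates a
derivative of $\Psi$. Nevertheless, Pillai, Stuart and Thi\'ery \cite{PST}
showed that if each step is assigned a duration $\delta$, then as
$\delta\to0$ the chain converges to the noisy gradient flow
\begin{equation}\label{eq:spde}
dz=-\bigl(z+C\nabla\Psi(z)\bigr)\,dt+\sqrt{2\tau}\,dW,
\end{equation}
where $W$ is a Brownian motion with covariance $C$.

Our aim is an elementary proof of this theorem, guided by the following
picture. The term $\sqrt{2\tau\delta}\,\xi$ in \eqref{eq:prop} already has the
law of an increment of $\sqrt{2\tau}\,W$. It has size $\delta^{1/2}$ and is
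discarded with probability $O(\delta^{1/2})$, mostly when it points uphill.
The discarded part has mean close to $\delta\,C\nabla\Psi(x)$ and second
moment $O(\delta^{3/2})$. Over $O(1/\delta)$ steps the means add up to the
gradient term in \eqref{eq:spde}, while the variances add up to only
$O(\delta^{1/2})$. No central limit theorem is therefore required.

The proof in \cite{PST}, which is the only earlier one we know for the
Hilbert space theorem, follows the method of \cite{MPS}. It centres the steps
of the chain and shows that the resulting martingale converges in law to $W$.
This takes a drift estimate, estimates of the entries and the trace of the
conditional covariance, a priori moment bounds, a Lindeberg condition, and an
invariance principle for Hilbert space martingales \cite{Berger}. Continuity
of the It\^o map then transfers the convergence to the chain. Similar
techniques are applied to a second order Langevin limit in \cite{OPPS}. Of
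these ingredients we keep only the drift estimate, and only on a ball. Its
two components, the linearized acceptance probability and the identity
\eqref{eq:half}, appear in \cite{PST} and are reproved here in a few lines.

The other ideas we use also have precedents. In finite dimensions the
Langevin limit of the Metropolis algorithm is due to Gelfand and Mitter
\cite{GM91}, who in \cite{GM93} wrote the chain as a perturbed gradient
recursion with Gaussian noise. Bou-Rabee and Vanden-Eijnden \cite{BV}
compared Metropolized integrators pathwise with a diffusion, in a setting
where the proposal already contains the gradient. Closest to our argument is
the work of Gao, Kirkpatrick, Marzuola, Mattingly and Newhall \cite{GKMMN},
continued in \cite{GMMN}. They use the same coupling as we do, for finitely
many spins on spheres, and obtain a mean-square error $O(\delta^{1/2})$ with
constants depending on the number of spins. Their state space is compact,
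their drift is computed from Gaussian integrals in coordinates, and their
Gronwall argument is in mean square. Here the drift comes from the symmetry
$\xi\mapsto-\xi$, and the Gronwall argument is pathwise and itself confines
the chain to a ball. That way of localizing is borrowed from the theory of
fluid limits; see Darling and Norris \cite{DN}. Our contribution is to show
that this combination proves the full infinite dimensional theorem and makes
the remaining estimates of \cite{PST} unnecessary.

Section \ref{sec:2} fixes the setting. Section \ref{sec:3} states the theorem
and derives it from a single estimate, which is proved in section
\ref{sec:4}. Section \ref{sec:5}, on which the main proof does not depend,
gives the rate and the extension to local assumptions. Section \ref{sec:6}
concludes.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}

Let $\{\varphi_j\}_{j\ge1}$ be an orthonormal basis of the separable Hilbert
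space $\h$ with $C\varphi_j=\lambda_j^2\varphi_j$. For $r\in\RR$, the Hilbert
space $\h^r$ consists of the series $x=\sum_j x_j\varphi_j$ with
$\|x\|_r^2=\sum_j j^{2r}x_j^2<\infty$. The pairing $\bra{g,x}=\sum_j g_jx_j$
identifies $\h^{-r}$ with the dual of $\h^r$, and we set
$Cg=\sum_j\lambda_j^2g_j\varphi_j$. We write $a^+=\max(a,0)$.

\subsection{Assumptions}

We work under the hypotheses of \cite{PST}.

\begin{assumptions}\label{ass}
There are constants $\kappa>\frac12$ and $K_0$ such that the following hold.
\begin{itemize}
\item[A1.] The sequence $j^\kappa\lambda_j$ is bounded above and away from zero.
\item[A2.] $\Psi$ is defined on $\h^s$, for some $s\in[0,\kappa-\frac12)$.
\item[A3.] $0\le\Psi(x)\le K_0(1+\|x\|_s^2)$ for all $x\in\h^s$.
\item[A4.] $\Psi$ is twice differentiable, and for all $x\in\h^s$,
\[
\|\nabla\Psi(x)\|_{-s}\le K_0(1+\|x\|_s),\qquad
\|\partial^2\Psi(x)\|_{\mathcal L(\h^s,\h^{-s})}\le K_0 .
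\]
\end{itemize}
\end{assumptions}

We use them only through two consequences. First,
$m:=\sum_j j^{2s}\lambda_j^2$ is finite. Second, by the mean value
inequality, $\nabla\Psi:\h^s\to\h^{-s}$ is $K_0$-Lipschitz. Integrating along
a segment then gives
\begin{equation}\label{eq:taylor}
|\Psi(y)-\Psi(x)-\bra{\nabla\Psi(x),y-x}|\le\tfrac12K_0\|y-x\|_s^2 .
\end{equation}
Since $j^{2s}\lambda_j^2\le m$ for every $j$, we have
$\|Cg\|_s\le m\|g\|_{-s}$. Hence the drift
\[
b(x)=-x-C\nabla\Psi(x)
\]
is Lipschitz on $\h^s$, with constant $L=1+mK_0$.

\subsection{Gaussian Measure on Hilbert Space}

A draw from $\mathrm N(0,C)$ is $\xi=\sum_j\lambda_j\rho_j\varphi_j$, with
independent standard normal $\rho_j$. Minkowski's inequality applied to
$\|\xi\|_s^2=\sum_j j^{2s}\lambda_j^2\rho_j^2$ shows that $\|\xi\|_s$ has
moments of all orders. For $g\in\h^{-s}$, comparison of coordinates gives
$\EE[\bra{g,\xi}\xi]=Cg$. Now $a^+=\frac12(a+|a|)$, and $|\bra{g,\xi}|\,\xi$
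has mean zero because it is odd in $\xi$. Therefore
\begin{equation}\label{eq:half}
\EE\bigl[\bra{g,\xi}^+\,\xi\bigr]=\tfrac12\,Cg .
\end{equation}

Given independent standard Brownian motions $B_j$, the process
$W(t)=\sum_j\lambda_jB_j(t)\varphi_j$ has a version with continuous paths in
$\h^s$ \cite{DZ}. This is the $\h^s$-valued Brownian motion whose covariance
is denoted by $C_s$ in \cite{PST}. Equation \eqref{eq:spde} with initial
condition $x_*\in\h^s$ means
\begin{equation}\label{eq:int}
z(t)=x_*+\int_0^t b(z(u))\,du+\sqrt{2\tau}\,W(t).
\end{equation}
As $b$ is Lipschitz, Picard iteration gives a unique continuous solution on
$[0,\infty)$ for each path of $W$, and this solution is measurable in $W$.

\section{Diffusion Limit Theorem}
\label{sec:3}

\subsection{pCN Algorithm}

Fix $\tau>0$ and let $\delta\in(0,\frac12)$. One step from $x\in\h^s$ uses
$\xi\sim\mathrm N(0,C)$ and an independent uniform variable $U$ on $(0,1)$.
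With $y$ as in \eqref{eq:prop}, the new state is
\begin{equation}\label{eq:step}
x'=\begin{cases}
y&\text{if } U<\min\bigl\{1,\,e^{-(\Psi(y)-\Psi(x))/\tau}\bigr\},\\
x&\text{otherwise.}
\end{cases}
\end{equation}
Iterating from $x^0=x_*$ with independent copies $(\xi^k,U^k)$ of $(\xi,U)$
defines the chain $\{x^k\}_{k\ge0}$. We omit its dependence on $\delta$ from
the notation. Let $t_k=k\delta$, and let $z^\delta$ be the path that equals
$x^k$ at time $t_k$ and is affine on each $[t_k,t_{k+1}]$.

The law of $z^\delta$ does not depend on how the pairs $(\xi^k,U^k)$ are
realized. We may thus take the $U^k$ independent of $W$ and set
\begin{equation}\label{eq:coupling}
\xi^k=\delta^{-1/2}\bigl(W(t_{k+1})-W(t_k)\bigr).
\end{equation}

\subsection{Diffusion Limit Theorem}

The first assertion below is the main theorem of \cite{PST}.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass} hold, and fix $T>0$ and $x_*\in\h^s$. As
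$\delta\to0$, the process $z^\delta$ converges weakly in $C([0,T],\h^s)$ to
the solution $z$ of \eqref{eq:int}. More precisely, under the coupling
\eqref{eq:coupling},
\[
\sup_{0\le t\le T}\|z^\delta(t)-z(t)\|_s\longrightarrow0
\qquad\text{in probability.}
\]
\end{theorem}

The proof compares the step \eqref{eq:step} with the Euler step for
\eqref{eq:int} that uses the same noise. Their difference is
\[
\Delta(x,\xi,U)=x'-x-\delta\,b(x)-\sqrt{2\tau\delta}\,\xi .
\]
All that we need to know about the algorithm is the following lemma, proved
in section \ref{sec:4}.

\begin{lemma}[One-step estimate]\label{lem:step}
For each $R>0$ there is a constant $K$ such that, whenever $\|x\|_s\le R$ and
$\delta\in(0,\frac12)$,
\[
\|\EE\,\Delta(x,\xi,U)\|_s\le K\delta^{3/2}
\qquad\text{and}\qquad
\EE\,\|\Delta(x,\xi,U)\|_s^2\le K\delta^{3/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
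Fix $R>1$. Put $N=\lceil T/\delta\rceil$ and $T'=T+1$, so that
$T\le t_N\le T'$, and write $\Delta^k=\Delta(x^k,\xi^k,U^k)$. Summing the
steps of the chain and subtracting \eqref{eq:int}, we find that the Brownian
terms cancel:
\begin{equation}\label{eq:error}
x^n-z(t_n)=\sum_{k<n}\Delta^k
+\sum_{k<n}\int_{t_k}^{t_{k+1}}\bigl(b(x^k)-b(z(u))\bigr)\,du .
\end{equation}

\begin{itemize}
\item {\bf The errors committed inside a ball have a small sum.}\\
Define
\[
D^k=\mathbf 1_{\{\|x^k\|_s\le R\}}\,\Delta^k,\qquad
S=\max_{n\le N}\Bigl\|\sum_{k<n}D^k\Bigr\|_s .
\]
The state $x^k$ is measurable with respect to
$\F_k=\sigma(\xi^j,U^j:j<k)$, and $(\xi^k,U^k)$ is independent of $\F_k$. So
Lemma \ref{lem:step} bounds both $\|\EE[D^k|\F_k]\|_s$ and $\EE\|D^k\|_s^2$
by $K\delta^{3/2}$. The martingale $M_n=\sum_{k<n}(D^k-\EE[D^k|\F_k])$ has
orthogonal increments, whence $\EE\|M_N\|_s^2\le NK\delta^{3/2}$. Doob's
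inequality for the submartingale $\|M_n\|_s$ states that
$\EE\max_{n\le N}\|M_n\|_s^2\le4\,\EE\|M_N\|_s^2$. Consequently
\begin{equation}\label{eq:S}
\EE S\le NK\delta^{3/2}+2\bigl(NK\delta^{3/2}\bigr)^{1/2}
\le KT'\delta^{1/2}+2(KT')^{1/2}\delta^{1/4}.
\end{equation}

\item {\bf The chain follows $z$, and so stays in the ball.}\\
Let
\[
\omega=\sup\bigl\{\|z(t)-z(u)\|_s:\ t,u\in[0,T'],\ |t-u|\le\delta\bigr\},
\qquad \eta=S+LT'\omega .
\]
We claim that on the event where $\sup_{[0,T']}\|z\|_s\le R-1$ and
$e^{LT'}\eta\le1$,
\begin{equation}\label{eq:claim}
\|x^n-z(t_n)\|_s\le\eta\,(1+L\delta)^n\le e^{LT'}\eta
\qquad\text{for } 0\le n\le N.
\end{equation}
The case $n=0$ is trivial. Suppose that \eqref{eq:claim} holds at every index
$k<n$. At these indices $\|x^k\|_s\le R$, and so $\Delta^k=D^k$. Then
\eqref{eq:error} gives
\[
\|x^n-z(t_n)\|_s
\le S+L\delta\sum_{k<n}\bigl(\eta(1+L\delta)^k+\omega\bigr)
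\le\eta+\eta\bigl((1+L\delta)^n-1\bigr),
\]
which is \eqref{eq:claim} at index $n$.

\item {\bf Passage to the limit.}\\
For $t\in[t_k,t_{k+1}]$ with $k<N$, the point $z^\delta(t)$ is a convex
combination of $x^k$ and $x^{k+1}$. On the event above, both lie within
$e^{LT'}\eta+\omega$ of $z(t)$. Thus, for $0<\varepsilon\le1$,
\begin{equation}\label{eq:final}
\PP\Bigl[\sup_{[0,T]}\|z^\delta-z\|_s>\varepsilon\Bigr]
\le\PP\Bigl[\sup_{[0,T']}\|z\|_s>R-1\Bigr]
+\PP\bigl[e^{LT'}\eta+\omega>\varepsilon\bigr].
\end{equation}
As $\delta\to0$, we have $S\to0$ in probability by \eqref{eq:S}, and
$\omega\to0$ almost surely because $z$ is continuous. So the last term tends
to zero. The other term on the right does not involve $\delta$, and it tends
to zero as $R\to\infty$ because a continuous path is bounded on $[0,T']$.
This proves convergence in probability, which implies weak convergence.
\qedhere
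\end{itemize}
\end{proof}

\section{Key Estimate}
\label{sec:4}

In this section $O(a)$ denotes a number or a vector whose modulus or
$\h^s$-norm is at most $a$ times a deterministic constant. The constant
depends only on $R$, $\tau$, $s$, $C$ and $\Psi$.

\begin{proof}[Proof of Lemma \ref{lem:step}]
Set
\[
g=\nabla\Psi(x),\qquad w=\sqrt{2\tau\delta}\,\xi,\qquad
c=1-(1-2\delta)^{1/2},\qquad q=1+\|\xi\|_s^2 .
\]
Then $\|g\|_{-s}=O(1)$, $c=\delta+O(\delta^2)$ and $y-x=w-cx$. Let $\beta$ be
the indicator of rejection. Since $x'-x=(1-\beta)(w-cx)$,
\begin{equation}\label{eq:Delta}
\Delta=(\delta\,Cg-\beta w)+(\delta-c+c\beta)\,x .
\end{equation}

Given $\xi$, rejection has probability
$p=f\bigl((\Psi(y)-\Psi(x))/\tau\bigr)$, where $f(a)=1-e^{-a^+}$. The
function $f$ is $1$-Lipschitz and satisfies $|f(a)-a^+|\le a^2$. Moreover,
\eqref{eq:taylor} gives $\Psi(y)-\Psi(x)=\bra{g,w}+O(\delta q)$, and
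$\bra{g,w}^2=O(\delta q)$. Hence
\begin{equation}\label{eq:p}
p=\tau^{-1}\bra{g,w}^++O(\delta q),
\end{equation}
and in particular $p=O(\delta^{1/2}q)$. We condition on $\xi$ to replace
$\beta$ by $p$, and use $\EE q^2<\infty$ and \eqref{eq:half}. This yields
\begin{gather*}
\EE\beta=O(\delta^{1/2}),\qquad
\EE\bigl[\beta\|w\|_s^2\bigr]=O(\delta^{3/2}),\\
\EE[\beta w]=2\delta\,\EE\bigl[\bra{g,\xi}^+\xi\bigr]+O(\delta^{3/2})
=\delta\,Cg+O(\delta^{3/2}).
\end{gather*}
By the first and third estimates, both terms in \eqref{eq:Delta} have mean
$O(\delta^{3/2})$. Also, \eqref{eq:Delta} shows that
$\Delta=-\beta w+O(\delta)$, so the second estimate gives
$\EE\|\Delta\|_s^2=O(\delta^{3/2})$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Local Assumptions and Rate of Convergence}
\label{sec:5}

The authors of \cite{PST} expect their theorem to hold under local
hypotheses, but anticipate considerable technical complications in the proof.
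Because the argument above takes place in a ball, it needs only two small
changes.

\subsection{Localized Limit Theorem}

\begin{theorem}\label{thm:local}
Suppose that $\sum_j j^{2s}\lambda_j^2<\infty$, that $\Psi:\h^s\to\RR$ is
differentiable, and that $\nabla\Psi:\h^s\to\h^{-s}$ is Lipschitz on bounded
sets. Suppose also that \eqref{eq:int} almost surely has a continuous
solution on $[0,\infty)$. Then the conclusions of Theorem \ref{thm:main}
hold. Furthermore, under the coupling \eqref{eq:coupling},
\[
\lim_{A\to\infty}\ \limsup_{\delta\to0}\
\PP\Bigl[\sup_{[0,T]}\|z^\delta-z\|_s>A\,\delta^{1/4}\Bigr]=0 .
\]
In particular, this rate holds under Assumptions \ref{ass}.
\end{theorem}

\begin{proof}
In Lemma \ref{lem:step} we still have $\|g\|_{-s}=O(1)$, and only
\eqref{eq:p} has to be checked. If $\|w\|_s\le1$, then $x$ and $y$ lie in the
ball of radius $R+1$. On that ball \eqref{eq:taylor} holds with a constant
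depending on $R$, so \eqref{eq:p} follows as before. If $\|w\|_s>1$, then
\[
|p-\tau^{-1}\bra{g,w}^+|\le1+\tau^{-1}\|g\|_{-s}\|w\|_s
=O(\|w\|_s^2)=O(\delta q).
\]
The induction for \eqref{eq:claim} evaluates $b$ only in the ball of radius
$R$, so we may take $L$ to be the Lipschitz constant of $b$ there. Thus
\eqref{eq:S} and \eqref{eq:final} remain valid, and convergence follows as
before.

For the rate, note that $\EE\|W(t)-W(u)\|_s^8=|t-u|^4\,\EE\|\xi\|_s^8$. By
Kolmogorov's continuity criterion \cite{DZ}, $W$ is almost surely H\"older
continuous with exponent $\frac13$ on $[0,T']$. By \eqref{eq:int} the same is
true of $z$, so $\delta^{-1/4}\omega\to0$ almost surely. Take
$\varepsilon=A\delta^{1/4}$ in \eqref{eq:final}. Markov's inequality and
\eqref{eq:S} bound the upper limit of the last term by $K_R/A$, with $K_R$
independent of $A$. Let $A\to\infty$ and then $R\to\infty$.
\end{proof}

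\subsection{The Double-Well Example}

The numerical experiments of \cite{PST} use $\h=L^2(0,1)$, the Brownian
bridge covariance, for which $\varphi_j=\sqrt2\sin(j\pi\,\cdot)$ and
$\lambda_j=(j\pi)^{-1}$, and
\[
\Psi(x)=\frac\mu4\int_0^1(x^2-1)^2,\qquad\mu>0 .
\]
This functional violates A3 and A4. We check that Theorem \ref{thm:local}
applies for every $s\in[\frac14,\frac12)$ and $x_*\in\h^s$.

We have $\bra{\nabla\Psi(x),h}=\mu\int_0^1(x^3-x)h$. H\"older's inequality
and the Sobolev embedding $\h^s\subset L^4$ show that $\nabla\Psi$ is
Lipschitz on bounded sets. For each path of $W$, equation \eqref{eq:int}
therefore has a solution on a maximal interval $[0,\zeta)$, and if
$\zeta<\infty$ this solution is unbounded. Let $Y$ be the global solution of
\eqref{eq:int} with $\Psi=0$. The difference $v=z-Y$ satisfies
$\dot v=-v-C\nabla\Psi(z)$ and $v(0)=0$, so
\[
v(t)=-\int_0^te^{-(t-u)}\,C\nabla\Psi(z(u))\,du .
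\]
Since $C$ maps $\h^{-s}$ boundedly into $\h^1$, the path $v$ is continuously
differentiable in $\h^1$. By Young's inequality, for a constant $K_\mu$,
\[
\frac{\pi^2}{2}\frac{d}{dt}\|v\|_1^2
=-\pi^2\|v\|_1^2-\mu\int_0^1(z^3-z)(z-Y)
\le K_\mu\bigl(1+\|Y\|_{L^4}^4\bigr).
\]
The right side is bounded on bounded time intervals. Hence so is
$\|z\|_s\le\|v\|_1+\|Y\|_s$, and $\zeta=\infty$.

\section{Conclusion}
\label{sec:6}

The proof separates the roles of the two parts of the algorithm.

\begin{itemize}
\item {\bf Proposals.} They supply the linear drift and, exactly, the
Brownian motion of the limit. The noise never has to be identified by a limit
theorem, so the infinite dimension enters only through moments of
$\|\xi\|_s$.
\item {\bf Rejections.} They supply the term $-C\nabla\Psi$ through their
mean \eqref{eq:half}, and their fluctuations vanish. The argument of section
\ref{sec:3} applies to any other chain that satisfies the two bounds of Lemma
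\ref{lem:step}.
\end{itemize}

\end{document}
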